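\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title{Optimal Convergence Rates for Nematic Liquid Crystal Flows with Dirichlet Boundary Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the simplified Ericksen--Leslie system with Ginzburg--Landau penalization are known to approach equilibrium at the rate $t^{-\theta/(1-2\theta)}$, where $\theta$ is an unspecified \L ojasiewicz--Simon exponent. We replace this by explicit rates. In every smooth bounded domain of dimension two or three, convergence is exponential for an open dense set of boundary data, and is $O(t^{-1/k})$ outside a set of codimension $k+1$. If the penalization coefficient exceeds the first Dirichlet eigenvalue, this is sharp for every $k$: the exact rate $t^{-1/k}$ occurs on a manifold of codimension $k$. Both results also hold within the class of boundary data of unit length.
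\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n=2,3$, be a bounded connected domain with smooth boundary $\Gamma$. This paper concerns the system
\begin{align}
v_t+v\cdot\nabla v-\nu\Delta v+\nabla P&=-\lambda\nabla\cdot(\nabla d\odot\nabla d),\label{1}\\
\nabla\cdot v&=0,\label{2}\\
d_t+v\cdot\nabla d&=\gamma(\Delta d-f(d))\label{3}
\end{align}
for the velocity $v$, the pressure $P$ and the $\R^n$-valued director $d$ of a nematic liquid crystal. The constants $\nu,\lambda,\gamma$ are positive, $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$, and
\[
f=\nabla F,\qquad F(d)=\frac\kappa4(|d|^2-1)^2,\qquad \kappa=\eta^{-2}>0.
\]
The initial and boundary conditions are
\begin{equation}\label{4}
(v,d)|_{t=0}=(v_0,d_0),\qquad v|_\Gamma=0,\qquad d|_\Gamma=g:=d_0|_\Gamma .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and put
\[
E(d)=\frac12\|\nabla d\|^2+\int_\Omega F(d)\,dx,\qquad \mu(d)=-\Delta d+f(d).
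\]
An \emph{equilibrium} is a solution of $\mu(d)=0$, $d|_\Gamma=g$.

The model is due to Lin \cite{Lin}, and its existence theory to Lin and Liu \cite{LL}. Wu \cite{Wu} proved that global classical solutions converge to a single equilibrium $d_\infty$, with
\begin{equation}\label{wu}
\|v(t)\|_{H^1}+\|d(t)-d_\infty\|_{H^2}\le C(1+t)^{-\theta/(1-2\theta)}
\end{equation}
for some $\theta\in(0,\frac12)$ depending on $d_\infty$. For $n=3$ he assumed large viscosity or data near an absolute minimizer of $E$. Grasselli and Wu \cite{GW} extended this to three dimensional weak solutions, which they showed to become strong in finite time. Petzeltov\'a, Rocca and Schimperna \cite{PRS} treated weak solutions with a Neumann condition on $d$. These results give no lower bound for $\theta$ in \eqref{wu}, and do not say whether slow convergence really occurs. We answer both questions in terms of the boundary datum $g$.

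A \emph{trajectory} is a strong solution (see Section 2) on some half-line $[T,\infty)$, $T\ge0$. This includes all solutions in \cite[Theorems 1.1--1.3]{Wu}. It also includes eventually strong weak solutions, for any viscosity. We consider the rates
\begin{align}
\|d(t)-d_\infty\|_{H^2}+\|v(t)\|_{H^1}&\le Ce^{-ct},\tag{$R_0$}\\
\|d(t)-d_\infty\|_{H^2}+(1+t)^{1/2}\|v(t)\|_{H^1}&\le C(1+t)^{-1/k},\quad k=1,2,\dots\tag{$R_k$}
\end{align}
Each is to hold for $t\ge T$, with an equilibrium $d_\infty$ and constants $c,C>0$ that may depend on the trajectory.

Throughout, $X$ denotes either of the two classes of boundary data
\[
X=H^{3/2}(\Gamma;\R^n)\qquad\text{or}\qquad X=H^{3/2}(\Gamma;\mathbb S^{n-1}).
\]
The first is the class of \cite{Wu}, and the second describes anchoring by unit vectors. Both are separable analytic Hilbert manifolds, since $H^{3/2}(\Gamma)$ is a Banach algebra of continuous functions. A subset of $X$ has \emph{codimension at least $k$} if it is covered by countably many images of analytic Fredholm maps of index at most $-k$, defined on separable Hilbert manifolds.

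Our main result is the following.

\begin{theorem}\label{main}
There are sets $X\supset\Sigma_1\supset\Sigma_2\supset\cdots$, independent of $\nu,\lambda,\gamma$, such that:
\begin{itemize}
\item[(i)] if $k\ge0$ and $g\in X\setminus\Sigma_{k+1}$, every trajectory with boundary datum $g$ satisfies $(R_k)$;
\item[(ii)] $\Sigma_k$ has codimension at least $k$ in $X$;
\item[(iii)] $\Sigma_1$ is nowhere dense, and $\bigcap_k\Sigma_k=\emptyset$.
\end{itemize}
\end{theorem}

Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. The second result shows that the exponents $1/k$ and the codimensions are optimal.

\begin{theorem}\label{sharp}
Let $\kappa>\lambda_1$ and $k\ge1$. There is an analytic submanifold $\M_k\subset X$ of codimension $k$, containing smooth data, with the following property. For each $g\in\M_k$ there are an equilibrium $d_*$ and a nonempty set of initial data, open in the $H^1\times H^2$ topology among the data with boundary value $g$, whose strong solutions are global and satisfy
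\begin{equation}\label{exact}
c(1+t)^{-1/k}\le\|d(t)-d_*\|\le\|d(t)-d_*\|_{H^2}\le C(1+t)^{-1/k},\qquad t\ge0.
\end{equation}
This set has $(0,d_*)$ in its closure. If $k$ is even, $d_*$ is the unique absolute minimizer of $E$ with boundary value $g$.
\end{theorem}

The assumption on $\kappa$ is necessary.

\begin{theorem}\label{threshold}
If $\kappa\le\lambda_1$, every trajectory satisfies $(R_0)$, except possibly when $\kappa=\lambda_1$ and $g=0$, in which case it satisfies $(R_2)$. Hence an algebraic rate valid for all $g\in X$ exists if and only if $\kappa\le\lambda_1$.
\end{theorem}

\begin{remark}
Let $\Sigma$ have codimension at least $k+1$, and take a $k$-dimensional disc in a chart of $X$. The translations that make the disc meet $\Sigma$ lie in images of Fredholm maps of negative index, so they form a meagre set by the Sard--Smale theorem \cite{Smale}. In this sense $(R_k)$ holds throughout a generic $k$-parameter family of boundary data. A disc transversal to $\M_k$ cannot be moved off $\M_k$ by a small translation, and $\M_k\subset\Sigma_k$ by \eqref{exact}. So for $\kappa>\lambda_1$ the codimension of $\Sigma_k$ is exactly $k$.
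\end{remark}

Deriving a rate from a \L ojasiewicz inequality is classical \cite{Simon,HJ}. For geometric equations, slowly converging solutions were constructed in \cite{AS,CCR} under a sign condition on the reduced energy, and Choi and Hung \cite{CH} classified the rates near a given equilibrium. Our task is to find which reduced energies the fixed potential $F$ produces, and how often. For unconstrained data, the case $k=1$ of Theorem \ref{main}(ii) follows from the standard transversality argument of Saut and Temam \cite{ST}. That argument uses only unique continuation, which is not enough for $k\ge2$ or for unit data. The new ingredient is Proposition \ref{key}. It shows that the cubic term of $f$ forces a certain linear space of Neumann data to contain all powers of those data. The device of showing that a boundary operator has finite rank, and then reading off its leading terms, goes back to Henry \cite{Henry}.

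Section 2 collects the preliminaries. Theorems \ref{main} and \ref{threshold} are proved in Section 3, and Theorem \ref{sharp} in Section 4. Section 5 states what is left open.

\section{Preliminaries}

Let $V$ be the space of divergence free fields in $H^1_0(\Omega;\R^n)$, $S$ the Stokes operator, and $\HH g$ the harmonic extension of $g$. A \emph{strong solution} on an interval $I$ satisfies \eqref{1}--\eqref{3}, the boundary conditions, and
\[
(v,d)\in C(I;V\times H^2),\qquad v\in L^2_{loc}(I;H^2),\qquad \mu(d)\in L^2_{loc}(I;H^1_0).
\]
We use the standard local theory (cf.\ \cite{LL}). Each $(v_0,d_0)\in V\times H^2$ gives a unique local strong solution, which can be continued as long as it is bounded in $V\times H^2$. Strong solutions obey the energy law
\begin{equation}\label{law}
\EE'=-A,\qquad \EE=\tfrac12\|v\|^2+\lambda E(d),\qquad A=\nu\|\nabla v\|^2+\lambda\gamma\|\mu(d)\|^2 .
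\end{equation}
The first two lemmas are variants of estimates in \cite{LL,Wu}.

\begin{lemma}\label{high}
For a strong solution, $\|d_t\|\le C_0A^{1/2}$ and $A'\le C_0A$ at almost every time at which $A\le1$. The constant depends only on $\Omega$, $g$, the coefficients and an upper bound for $\EE$.
\end{lemma}

\begin{proof}
At such times $(v,d)$ is bounded in $V\times H^2$ by elliptic regularity. The first estimate follows from $d_t=-v\cdot\nabla d-\gamma\mu$. Up to a gradient, the force in \eqref{1} is $\lambda(\nabla d)^T\mu$. Also $\mu_t=(-\Delta+f'(d))d_t$, and
\[
\|v\cdot\nabla d\|_{H^1}\le C(\|\nabla v\|_{L^3}+\|v\|_{L^\infty})\le C\|\nabla v\|^{1/2}\|Sv\|^{1/2}.
\]
We may therefore test \eqref{1} with $Sv$, and the equation for $\mu$ with $\mu$:
\begin{align*}
\tfrac12\tfrac d{dt}\|\nabla v\|^2+\nu\|Sv\|^2&\le C\|Sv\|\big(\|\nabla v\|^{1/2}\|Sv\|^{1/2}+\|\mu\|^{1/2}\|\nabla\mu\|^{1/2}\big),\\
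\tfrac12\tfrac d{dt}\|\mu\|^2+\gamma\|\nabla\mu\|^2&\le C\|\nabla\mu\|\|\nabla v\|^{1/2}\|Sv\|^{1/2}+CA.
\end{align*}
Young's inequality gives $A'\le C_0A$.
\end{proof}

\begin{lemma}\label{rate}
Every trajectory is bounded in $V\times H^2$, and $A(t)\to0$. Put $Y=\EE-\lim_{t\to\infty}\EE$ and $\theta=1/(k+2)$, where $k\ge0$. If $Y^{2-2\theta}\le CA$ for large $t$, then $(R_k)$ holds.
\end{lemma}

\begin{proof}
By \eqref{law}, $A$ is integrable. Choose $t_0$ with $A(t_0)+C_0\int_{t_0}^\infty A<1$. Lemma \ref{high} gives $A<1$ on $[t_0,\infty)$, and then
\begin{equation}\label{AY}
A(t+1)\le e^{C_0}\int_t^{t+1}A\le e^{C_0}Y(t),\qquad t\ge t_0 .
\end{equation}
This proves the first assertion. Next, $Y'\le-cY^{2-2\theta}$ gives $Y\le Ce^{-ct}$ if $k=0$, and $Y\le C(1+t)^{-1-2/k}$ if $k\ge1$. While $Y>0$ we have $-(Y^\theta)'\ge cA^{1/2}$, and once $Y=0$ the solution is stationary. So $\int_t^\infty\|d_t\|\le CY(t)^\theta$. Thus $d$ converges in $L^2$ to an equilibrium $d_\infty$, with $\|d-d_\infty\|\le CY^\theta$. We conclude using \eqref{AY} and the elliptic estimate $\|d-d_\infty\|_{H^2}\le C(\|\mu(d)\|+\|d-d_\infty\|)$.
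\end{proof}

We next reduce $E$ to finitely many variables, following Amann \cite{Amann}. Let $K\subset L^2(\Omega;\R^n)$ be spanned by the Dirichlet eigenfunctions of $-\Delta$ with eigenvalue at most $\kappa$. Let $\Pi$ be the orthogonal projection onto $K$.

\begin{lemma}\label{red}
For $g\in H^{3/2}(\Gamma;\R^n)$ and $\xi\in K$, the energy $E$ has a unique minimizer $d(g,\xi)$ subject to $d|_\Gamma=g$, $\Pi d=\xi$. It is an analytic function of $(g,\xi)$ with values in $H^2$. The function $\Phi_g(\xi)=E(d(g,\xi))$ satisfies
\begin{equation}\label{grad}
\nabla\Phi_g(\xi)=\mu(d(g,\xi)),
\end{equation}
and its critical points are bounded, locally uniformly in $g$. For $d$ in a bounded subset of $H^2$ with $d|_\Gamma=g$,
\begin{equation}\label{comp}
|E(d)-\Phi_g(\Pi d)|\le C\|\mu(d)\|^2,\qquad |\nabla\Phi_g(\Pi d)|\le C\|\mu(d)\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $f'\ge-\kappa I$, the energy is uniformly convex in the directions $H^1_0\cap K^\perp$. So the minimizer exists, is unique, and is characterized by $\mu(d)\in K$. The map $d\mapsto((I-\Pi)\mu(d),d|_\Gamma,\Pi d)$ is thus an analytic bijection from $H^2$ to $K^\perp\times H^{3/2}\times K$. Its derivative is invertible by the same coercivity, so its inverse is analytic. Differentiation gives \eqref{grad}. Testing $\mu(d)=0$ with $d-\HH g$ gives $\|d\|_{L^4}\le C(1+\|\HH g\|_{L^4})$, which bounds the critical points.

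For $\bar d=d(g,\Pi d)$, convexity gives
\[
c\|d-\bar d\|_{H^1}^2\le E(d)-E(\bar d)\le(\mu(d),d-\bar d).
\]
Together with $\mu(\bar d)=\Pi\mu(d)+\Pi(f(\bar d)-f(d))$, this proves \eqref{comp}.
\end{proof}

If $\Phi$ is analytic near a point $\xi_0$ of a Euclidean space, then near $\xi_0$
\begin{align}
|\Phi(\xi)-\Phi(\xi_0)|^{1-\theta}&\le C|\nabla\Phi(\xi)|,\label{loj}\\
|\Phi(\xi)-\Phi(\xi_0)|&\le C|\xi-\xi_0|\,|\nabla\Phi(\xi)|,\label{BL}
\end{align}
for some $\theta\in(0,\frac12]$. These are the inequalities of \L ojasiewicz and Bochnak--\L ojasiewicz; see \cite[(1.1) and Lemma 4.3]{KMP}. We also use the curve selection lemma \cite{Loj}: a point in the closure of a semianalytic set is the value at $s=0$ of an analytic arc that lies in the set for small $s>0$.

Let $y$ be the distance to $\Gamma$, so that $\partial_y$ is the inward normal derivative. We write $x$ for local coordinates on $\Gamma$ and $\zeta$ for the dual variable.

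\begin{lemma}\label{symbol}
For each smooth complex square matrix $q$ on $\overline\Omega$, there is a classical pseudodifferential operator $\Lambda_q$ on $\Gamma$ such that
\begin{equation}\label{DN}
\partial_yU|_\Gamma+\Lambda_q(U|_\Gamma)\in C^\infty(\Gamma)\quad\text{if } U\in H^2,\ \Delta U-qU\in C^\infty(\overline\Omega).
\end{equation}
If $r=q-q^0$ vanishes on $\Gamma$, then $B=\Lambda_q-\Lambda_{q^0}$ has order $-2$, and its symbol begins with
\begin{equation}\label{b}
b_{-2}=\frac{\partial_yr}{4|\zeta|^2},\qquad
b_{-3}=\frac{\partial_y^2r}{8|\zeta|^3}+a\,\partial_yr+\sum_ja_j\,\partial_{x_j}\partial_yr .
\end{equation}
Here $a(x,\zeta)$ and $a_j(x,\zeta)$ are scalar, and the $a_j$ are odd in $\zeta$.
\end{lemma}

\begin{proof}
Near $\Gamma$ we have $\Delta=\partial_y^2+\mathsf h\partial_y+\Delta_{\Gamma_y}$, where $\mathsf h=\Delta y$ and $\Gamma_y$ is the level set of $y$. We use the usual factorization (\cite{LU}; see \cite{Cekic} for systems),
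\[
\Delta-q=(\partial_y+\mathsf h-\Lambda)(\partial_y+\Lambda),\qquad
\Lambda^2-\partial_y\Lambda-\mathsf h\Lambda=-\Delta_{\Gamma_y}+q,
\]
valid modulo smoothing operators. The second equation determines the symbol of $\Lambda(y)$ recursively, starting from $|\zeta|$. The function $(\partial_y+\Lambda)U$ solves a parabolic equation in the direction of decreasing $y$, with smooth data. This gives \eqref{DN} with $\Lambda_q=\Lambda(0)$.

The symbol terms $|\zeta|$ and $l_0$ of orders $1$ and $0$ are scalar and independent of $q$. So $B(y)=\Lambda(y)-\Lambda^0(y)$ has order $-1$, and
\[
\Lambda^0B+B\Lambda^0+B^2-\partial_yB-\mathsf hB=r.
\]
Put $\mathcal L=\partial_y+i\,\partial_\zeta|\zeta|\cdot\partial_x+i\,\partial_x|\zeta|\cdot\partial_\zeta+\mathsf h-2l_0$. The terms of orders $0,-1,-2$ give
\[
2|\zeta|b_{-1}=r,\qquad 2|\zeta|b_{-2}=\mathcal Lb_{-1},\qquad 2|\zeta|b_{-3}=\mathcal Lb_{-2}+\cdots .
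\]
Each omitted term has $b_{-1}$ or one of its $(x,\zeta)$-derivatives as a factor, and so vanishes at $y=0$. Setting $y=0$ gives \eqref{b}, with $a_j=i\,\partial_{\zeta_j}|\zeta|/(4|\zeta|^3)$.
\end{proof}

Finally we record four elementary facts. Submanifolds are always analytic and nonempty.

\begin{lemma}\label{soft}
Let $\M$ be a submanifold of finite codimension in $X$, or a complex one in $H^{3/2}(\Gamma;\C)$.
\begin{itemize}
\item[(a)] Smooth data are dense in $\M$.
\item[(b)] Let $T_g$, $g\in\M$, be an analytic family of bounded linear maps from a Hilbert space to a finite dimensional space. Then the range of $T_g$ is constant on some submanifold of $\M$ of finite codimension.
\item[(c)] If a classical pseudodifferential operator on $\Gamma$ maps a closed subspace of finite codimension in $H^{3/2}$ into $C^\infty$, all homogeneous terms of its symbol vanish.
\item[(d)] On a connected separable Hilbert manifold, the zero set of an analytic function that is not identically zero is covered by countably many hypersurfaces.
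\end{itemize}
\end{lemma}

\begin{proof}
(a) For unit data, use the charts $w\mapsto(g_1+w)/|g_1+w|$, $w\cdot g_1=0$, with $g_1$ smooth. They cover $X$ and preserve smoothness. Thus we may assume that the ambient space is linear. A tangent space of $\M$ has a complement spanned by finitely many smooth functions. By the implicit function theorem, every nearby smooth point is moved into $\M$ by a small element of this complement.

(b) On the open set where $T_g$ has maximal rank, its range defines an analytic map into a Grassmannian. Take a fibre of this map within the open set where its differential has maximal rank.

(c) The subspace has a complement spanned by smooth functions. So the operator maps all of $H^{3/2}$ into every $H^l$, boundedly by the closed graph theorem. This excludes a nonzero leading symbol of any order.

(d) Work in countably many charts, and differentiate along a countable dense set of directions. At each zero, some iterated derivative $\chi$, possibly of order zero, satisfies $\chi=0$ and $d\chi\ne0$.
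\end{proof}

\section{Convergence Rates for Generic Boundary Data}

\subsection{The Exceptional Sets}

Let $\Sigma_k$ be the set of $g\in X$ for which $\Phi_g$ has a critical point $\xi_0$ near which \eqref{loj} with $\theta=1/(k+1)$ fails for every $C$. These sets decrease with $k$.

The critical set of $\Phi_g$ is compact, so it is covered by finitely many open sets on which \eqref{loj} holds with some exponent. Within each of them all critical points have the same value. Hence $\bigcap_k\Sigma_k=\emptyset$.

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $g\notin\Sigma_{k+1}$, $\theta=1/(k+2)$, $\xi(t)=\Pi d(t)$ and $\EE_\infty=\lim\EE$. By Lemma \ref{rate} and \eqref{comp}, the limit points of $\xi(t)$ form a compact set of critical points of $\Phi_g$ at the level $\EE_\infty/\lambda$. Cover it by finitely many open sets on which \eqref{loj} holds with this $\theta$. For large $t$, \eqref{comp} gives
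\[
Y\le CA+|\lambda\Phi_g(\xi(t))-\EE_\infty|\le CA^{1/(2-2\theta)}.
\]
Now apply Lemma \ref{rate}.
\end{proof}

By \eqref{BL}, the bound $|\nabla\Phi_g(\xi)|\ge c|\xi-\xi_0|^k$ implies \eqref{loj} with $\theta=1/(k+1)$. Therefore $\Sigma_k\subset\Sigma_k'$, where $\Sigma_k'$ is the set of $g\in X$ such that
\begin{equation}\label{flat}
\liminf_{\xi\to\xi_0}\frac{|\nabla\Phi_g(\xi)|}{|\xi-\xi_0|^k}=0\quad\text{at some critical point }\xi_0 .
\end{equation}
If $K=\{0\}$, all these sets are empty. The set $\Sigma_1'$ consists of the data for which $\Phi_g$ has a degenerate critical point, and it is closed by Lemma \ref{red}. We shall prove that $\Sigma_k'$ has codimension at least $k$. Then $\Sigma_1'$ is meagre by the Sard--Smale theorem, hence nowhere dense, and Theorem \ref{main} follows.

\begin{proof}[Proof of Theorem \ref{threshold}]
If $\kappa<\lambda_1$, then $K=\{0\}$. Let $\kappa=\lambda_1$. The second variation of $E$ at $d$ is
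\[
\|\nabla\phi\|^2-\lambda_1\|\phi\|^2+\kappa\int_\Omega\big(|d|^2|\phi|^2+2(d\cdot\phi)^2\big),\qquad\phi\in H^1_0 .
\]
It is nonnegative. It is positive for $\phi\ne0$ and $d\not\equiv0$, because the first eigenfunction has no zero in $\Omega$. By \eqref{grad}, $\Sigma_1'\subset\{0\}$. For $g=0$ the function $\Phi_0$ is convex, and
\[
c|\xi|^4\le\Phi_0(\xi)-\Phi_0(0)\le|\xi||\nabla\Phi_0(\xi)|.
\]
So $0$ is its only critical point, and \eqref{loj} holds there with $\theta=1/4$. Thus $0\notin\Sigma_3$. The last assertion follows from these rates and Theorem \ref{sharp}.
\end{proof}

\subsection{The Codimension Estimate}

Fix $k,m\ge1$, and put $N=km$ and $\A=\R[s]/(s^{N+1})$. Polynomials such as $f$ extend to $\A^n$, with $|h|^2$ meaning $h\cdot h$.

\begin{proposition}\label{key}
Let $\M\subset X$ be a submanifold of finite codimension. Let $D:\M\to H^2(\Omega;\A^n)$ be analytic, and suppose that for every $g\in\M$
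\begin{gather*}
\Delta D=f(D),\qquad D|_\Gamma=g,\\
D=D_0+s^mD_m+s^{m+1}D_{m+1}+\dots+s^ND_N,\qquad D_m\not\equiv0 .
\end{gather*}
Then $\operatorname{codim}\M\ge k$.
\end{proposition}

\begin{proof}
Put $U=D-D_0$ and $h=\partial_yU|_\Gamma$. Since $U|_\Gamma=0$ and $\Delta U=f(D)-f(D_0)\in H^2$, we have $U\in H^4$. So $h$ is continuous on $\Gamma$, and depends analytically on $g$ in the uniform norm. Let $Q_g=I$ for unconstrained data and $Q_g=I-g\otimes g$ for unit data, so that $T_gX=Q_gH^{3/2}$. A dot denotes the derivative in a direction $w\in T_g\M$. Thus
\begin{equation}\label{lin}
\Delta\dot D=f'(D)\dot D,\qquad\Delta\dot D_0=f'(D_0)\dot D_0,\qquad\dot D|_\Gamma=\dot D_0|_\Gamma=w .
\end{equation}

\noindent\textbf{Step 1.} The operator $s\partial_s$ is a derivation of $\A$. Hence $s\partial_sD$ solves the first equation in \eqref{lin}, with zero boundary values. As $f'(D)$ is symmetric, Green's formula gives $\int_\Gamma(s\partial_sh)\cdot w=0$. Since $h$ has no constant term in $s$, it follows that $\int_\Gamma h\cdot w=0$ for $w\in T_g\M$. So the space
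\[
W_g=\Big\{\int_\Gamma h\cdot Q_gw:\ w\in H^{3/2}(\Gamma;\R^n)\Big\}\subset\A
\]
has dimension at most $\operatorname{codim}\M$. By Lemma \ref{soft}(b), $W_g$ equals a fixed space $W$ on a submanifold $\M'\subset\M$ of finite codimension. It suffices to prove $\dim W\ge k$.

Let $\ell$ be any linear functional on $\A$ vanishing on $W$. We apply it to vectors componentwise, and extend it complex linearly. By the definition of $W$,
\begin{equation}\label{start}
Q_g\ell(h)=0\quad\text{on }\Gamma,\text{ for all }g\in\M'.
\end{equation}

\noindent\textbf{Step 2.} Let $g\in\M'$ be smooth, so that $D$ is smooth on $\overline\Omega$. Regard $q=f'(D)$ and $q^0=f'(D_0)$ as matrices acting on the real vector space $\A^n$. Their difference $r$ vanishes on $\Gamma$. By \eqref{lin} and Lemma \ref{symbol},
\begin{equation}\label{hdot}
\dot h+Bw\in C^\infty(\Gamma),\qquad w\in T_g\M'.
\end{equation}
On $\Gamma$ we have $U=\Delta U=0$, so $\partial_y^2U=-(\Delta y)h$. Recall that $f'(d)=\kappa((|d|^2-1)I+2d\otimes d)$. Hence, on $\Gamma$,
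\begin{align*}
\partial_yr&=f''(g)[h],\\
\partial_y^2r&=2\kappa(|h|^2I+2h\otimes h)+2f'''[\partial_yD_0,h]-(\Delta y)f''(g)[h].
\end{align*}
By \eqref{b}, the part of $b_{-3}$ that is even in $\zeta$ is
\begin{equation}\label{even}
b_{-3}^{\rm even}=\frac{\kappa}{4|\zeta|^3}\big(|h|^2I+2h\otimes h\big)+L_{x,\zeta}(h),
\end{equation}
where the entries of $L_{x,\zeta}$ are linear forms with coefficients in $\C$.

\medskip
\noindent\textbf{Step 3.} We claim that, for every polynomial map $\mathbf p:\R^n\to\R^n$,
\begin{equation}\label{normal}
Q_g\ell(\mathbf p(h))=0\ \text{ for all }g\in\M'\quad\Longrightarrow\quad\ell(\mathbf p(h))=0\ \text{ for all }g\in\M'.
\end{equation}
Only unit data need a proof. In that case $\ell(\mathbf p(h))=\alpha g$ for a scalar function $\alpha$. Differentiating along $w\in T_g\M'$ and applying $Q_g$, we get $Q_g\ell(\mathbf p'(h)\dot h)=\alpha w$. If $g$ is smooth, \eqref{hdot} shows that the operator
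\[
w\mapsto\alpha Q_gw+Q_g\ell\big(\mathbf p'(h)BQ_gw\big)
\]
maps $\{w:Q_gw\in T_g\M'\}$ into $C^\infty$. Its symbol of order zero is $\alpha Q_g$, so $\alpha=0$ by Lemma \ref{soft}(c). Lemma \ref{soft}(a) and continuity extend this to all $g\in\M'$.

\medskip
\noindent\textbf{Step 4.} We prove by induction on $j\ge1$ that
\begin{equation}\label{all}
\ell(p(h))=0\quad\text{on }\Gamma,\text{ for all }g\in\M',
\end{equation}
for every homogeneous polynomial $p$ of degree $j$. The case $j=1$ follows from \eqref{start} and \eqref{normal}.

Assume \eqref{all} in degree $j$, and differentiate it at a smooth $g\in\M'$. By \eqref{hdot} and Lemma \ref{soft}(c), the symbol of $w\mapsto\ell(\nabla p(h)\cdot BQ_gw)$ vanishes. The term of order $-3$ in the symbol of $BQ_g$ is $b_{-3}Q_g-i\,\partial_\zeta b_{-2}\cdot\partial_xQ_g$, and its second summand is odd in $\zeta$. Take the even part and use \eqref{even}. The term containing $L_{x,\zeta}(h)$ has degree $j$ in $h$, so $\ell$ annihilates it. By Euler's identity, what remains is
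\[
Q_g\ell\big(|h|^2\nabla p(h)+2j\,p(h)h\big)=0 .
\]
By density this holds on all of $\M'$, and by \eqref{normal} we may drop $Q_g$.

Now let $p_*$ be homogeneous of degree $j+1$. Take the $i$-th component of the last identity with $p=\partial_ip_*$, and sum over $i$:
\[
\ell\big(|h|^2\Delta p_*(h)+2j(j+1)p_*(h)\big)=0 .
\]
Homogeneous polynomials are spanned by products of $|h|^{2a}$ with homogeneous harmonic polynomials of degree $l$. On such a product, $|h|^2\Delta$ acts as multiplication by $2a(2a+2l+n-2)\ge0$. Hence $|h|^2\Delta+2j(j+1)$ is invertible in degree $j+1$, and the induction is complete.

\medskip
\noindent\textbf{Step 5.} Fix $g\in\M'$. We have $\Delta D_m=f'(D_0)D_m$ and $D_m|_\Gamma=0$. If $\partial_yD_m$ vanished on $\Gamma$, the extension of $D_m$ by zero would be a compactly supported $H^2$ solution of $|\Delta D_m|\le C|D_m|$ in $\R^n$. It would then vanish by unique continuation. So some component $h_i(x)$, at some $x\in\Gamma$, has order exactly $m$ in $s$. Since $\ell$ was arbitrary, \eqref{all} gives $h_i(x)^j\in W$ for $j=1,\dots,k$. These elements have the distinct orders $m,2m,\dots,km=N$. Thus $\dim W\ge k$.
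\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\mathcal G_m$ be the finite dimensional manifold of $K$-valued polynomials
\[
\xi(s)=\xi_0+s^m\xi_m+\dots+s^N\xi_N,\qquad\xi_m\ne0,\qquad N=km.
\]
Let $\pi:X\times\mathcal G_m\to X$ be the projection, and put
\[
Z_m=\{(g,\xi(\cdot))\in X\times\mathcal G_m:\ \nabla\Phi_g(\xi(s))=O(s^{N+1})\}.
\]
This is the zero set of one analytic function, a sum of squares of Taylor coefficients.

If \eqref{flat} holds, apply curve selection at $(\xi_0,0)$ to the set
\[
\{(\xi,\delta):\ |\nabla\Phi_g(\xi)|^2<\delta^2|\xi-\xi_0|^{2k}\}.
\]
Let $m$ be the order of $\xi(s)-\xi_0$ for the resulting arc, and truncate the arc at degree $km$. This shows that $\Sigma_k'\subset\bigcup_m\pi(Z_m)$.

We claim that $\pi(\N\cap Z_m)$ has codimension at least $k$ for every submanifold $\N\subset X\times\mathcal G_m$ of finite codimension $l$. The case $l=0$ finishes the proof. The map $\pi|_\N$ is Fredholm of index $\dim\mathcal G_m-l$, so the claim holds for large $l$. We argue by downward induction on $l$. By separability we may assume that $\N$ is connected, lies in one chart, and is the zero set of a submersion $\chi$ into $\R^l$.

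If $\N\not\subset Z_m$, apply Lemma \ref{soft}(d) and the induction hypothesis. Suppose then that $\N\subset Z_m$. The kernel of $d(\pi|_\N)$ is the kernel of the finite matrix of derivatives of $\chi$ along $\mathcal G_m$. The points of $\N$ where its dimension is not minimal lie in the zero set of a nontrivial minor. They are again handled by Lemma \ref{soft}(d) and the induction hypothesis.

Near any other point, $\pi|_\N$ is a Fredholm map whose kernel has constant dimension. By the constant rank theorem, its local image is a submanifold $\M$ of finite codimension, with an analytic section $g\mapsto(g,\xi_g(\cdot))\in\N$. Let $D(g)$ be the Taylor polynomial of degree $N$ of $d(g,\xi_g(s))$. By \eqref{grad} it satisfies the hypotheses of Proposition \ref{key}, with $\Pi D_m=\xi_m\ne0$. So $\operatorname{codim}\M\ge k$. Countably many such local images suffice, and the claim follows.
\end{proof}

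\section{Optimality of the Rates}

In this section $\kappa>\lambda_1$. We start from a circle of minimizers, and perturb the boundary datum so as to prescribe the energy along the circle. Let $R_\omega$ be the rotation by the angle $\omega$ in the $(e_1,e_2)$-plane of the target. If $n=2$, third components are omitted and $\beta=0$.

\subsection{A Circle of Minimizers}

\begin{lemma}\label{circle}
There is a smooth equilibrium $d^0=(\rho,0,\beta)$ with $\rho>0$ in $\Omega$, with $\rho=0$ and $\partial_y\rho>0$ on $\Gamma$, and with $|\beta|<1/2$, which has the following properties. The absolute minimizers of $E$ with boundary value $g^0=d^0|_\Gamma$ are exactly the maps $R_\omega d^0$. The second variation at $d^0$ has kernel $\R\rho e_2$.
\end{lemma}

\begin{proof}
Since $\kappa>\lambda_1$, the scalar energy has a positive minimizer $\rho_0\in H^1_0$. It is smooth, and $\partial_y\rho_0>0$ on $\Gamma$ by Hopf's lemma. The Dirichlet operator $L_0=-\Delta+\kappa(\rho_0^2-1)$ is nonnegative, with kernel $\R\rho_0$. If $n=2$, take $\rho=\rho_0$.

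If $n=3$, we solve
\[
\mu(\rho,0,\beta)=0,\qquad\rho|_\Gamma=0,\qquad\beta|_\Gamma=\delta x_1+\alpha,\qquad(\beta,\rho_0)=0
\]
for $\rho,\beta\in C^{2,1/2}(\overline\Omega)$ and $\alpha\in\R$. At $\delta=0$ a solution is $(\rho_0,0,0)$. The linearization there splits into the invertible operator $L_0+2\kappa\rho_0^2$ and the operator
\[
(\beta,\alpha)\mapsto\big(L_0\beta,\ \beta|_\Gamma-\alpha,\ (\beta,\rho_0)\big)
\]
of index zero. On the kernel of the latter, Green's formula gives $\alpha\int_\Gamma\partial_y\rho_0=0$, so $\alpha=0$ and then $\beta=0$. For small $\delta\ne0$, the implicit function theorem gives a solution with the stated signs and bound, and with $\beta|_\Gamma\not\equiv0$.

In both cases $L=-\Delta+\kappa(|d^0|^2-1)$ annihilates $\rho>0$. So $L\ge0$ on $H^1_0$, with kernel $\R\rho$. As in \cite{INSZ}, we use the identity
\[
E(d^0+\phi)-E(d^0)=\frac12(L\phi,\phi)+\frac\kappa4\int_\Omega(2d^0\cdot\phi+|\phi|^2)^2,\qquad\phi\in H^1_0 .
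\]
The right side vanishes exactly when $\phi=\rho a$ with $a\in\R^n$ and $\rho(2a_1+|a|^2)+2\beta a_3=0$. Restriction to $\Gamma$ gives $a_3=0$, and then $|a+e_1|=1$. In the same way, the second variation $(L\phi,\phi)+2\kappa\|d^0\cdot\phi\|^2$ vanishes only on $\R\rho e_2$.
\end{proof}

We need a reduction near this circle that allows rapidly oscillating boundary data. Write $d=b+z$ with $b=\HH g$ and $z\in H^1_0$. Then
\[
E(d)=\tfrac12\|\nabla b\|^2+J(b,z),\qquad J(b,z)=\tfrac12\|\nabla z\|^2+\int_\Omega F(b+z),
\]
and $J$ is a continuous polynomial on $L^4\times H^1_0$. Put $b^0=\HH g^0$ and $z^0=d^0-b^0$, and note that $R_\omega b^0=b^0$. Define the convex slices
\[
\mathcal S(b,\omega)=\{z\in H^1_0:\ \|z-R_\omega z^0\|_{H^1}<\delta_0,\ (b+z,\rho R_\omega e_2)=0\}.
\]
Take $\delta_0$ small, and let $b$ lie in a sufficiently small $L^4$-ball $\mathcal B$ around $b^0$. By Lemma \ref{circle}, $J(b,\cdot)$ is uniformly convex on each slice. By the implicit function theorem it has a minimizer $z(b,\omega)$ there, analytic in $(b,\omega)$. Let $\varphi_b(\omega)$ be the minimum value. Rotation invariance gives $\varphi_b(\omega)=\varphi_{R_{-\omega}b}(0)$.

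There is $\delta_1>0$ such that, for $\mathcal B$ small, every $z$ within distance $\delta_1$ of the circle $\{R_\omega z^0\}$ belongs to $\mathcal S(b,\omega(b+z))$, where
\[
\omega(d)=\arg\int_\Omega(d_1+id_2)\rho .
\]
As $b\to b^0$, absolute minimizers of $J(b,\cdot)$ form minimizing sequences for $J(b^0,\cdot)$. Both terms of $J$ are weakly lower semicontinuous, so these minimizers approach the circle strongly in $H^1_0$. We shrink $\mathcal B$ so that they, and all $z(b,\omega)$, lie within $\delta_1/2$ of the circle.

For $b=\HH g\in\mathcal B$, write $\varphi_g=\varphi_b$ and $\bar d_g(\omega)=b+z(b,\omega)$. Then
\begin{equation}\label{mult}
\mu(\bar d_g(\omega))\in\R\,\rho R_\omega e_2,\qquad\varphi_g'(\omega)=(\mu(\bar d_g),\partial_\omega\bar d_g).
\end{equation}
By elliptic regularity, $\bar d_g(\omega)$ is analytic in $(g,\omega)$ with values in $H^2$. Differentiating the constraint gives $(\rho R_\omega e_2,\partial_\omega\bar d_g)=(\rho R_\omega e_1,\bar d_g)>0$. So critical points of $\varphi_g$ give equilibria. A unique minimum point of $\varphi_g$ gives the unique absolute minimizer of $E$.

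\subsection{Degenerate Equilibria of Every Order}

The maps $g\mapsto\bar d_g(0)$ and $g\mapsto E(\bar d_g(0))$ extend holomorphically to complex data near $g^0$, all dot products being extended bilinearly. Put $\mathbf a=\frac12(e_1-ie_2)$, and write
\[
d=u\mathbf a+\tilde u\bar{\mathbf a}+d_3e_3,\qquad\text{so that}\qquad d\cdot d=u\tilde u+d_3^2 .
\]
For small $G,\tilde G\in H^{3/2}(\Gamma;\C)$, let $\psi(G,\tilde G)$ be the value of $E(\bar d_g(0))$ at $g=g^0+G\mathbf a+\tilde G\bar{\mathbf a}$. The real datum $g[G]=g^0+(\operatorname{Re}G,\operatorname{Im}G,0)$ corresponds to $\tilde G=\bar G$, and
\begin{equation}\label{fourier}
\varphi_{g[G]}(\omega)=\psi(e^{-i\omega}G,e^{i\omega}\bar G)+\text{const}.
\end{equation}
Expand $\psi(G,0)=\sum_{j\ge0}\psi_j(G)$ into homogeneous complex polynomials.

\begin{lemma}\label{zero}
For every $m\ge1$ there is a smooth $G_*$ at which $\psi_1,\dots,\psi_m$ vanish and have linearly independent differentials.
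\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that $Z=\{\psi_1=\dots=\psi_m=0\}$ contains a complex submanifold of finite codimension. Consider open sets $O$ and connected complex submanifolds $\M\subset O$ of finite codimension $l$ such that $\emptyset\ne Z\cap O\subset\M$. The whole space is an example. An $l$-dimensional plane transversal to $\M$ at a point of $Z$ meets $Z$ there in an isolated point. As $Z$ is defined by $m$ holomorphic equations, $l\le m$.

Take $l$ maximal, and suppose that some $\psi_j|_\M$ with $1\le j\le m$ is not identically zero. Choose a point of $Z\cap O$ where its order of vanishing is least. In a chart, a suitable derivative of order one less vanishes on $Z$ and has nonzero differential at that point. This contradicts the maximality of $l$. Hence $\M\subset Z$.

\medskip
\noindent\textbf{Step 2.} Let now $\A=\C[s]/(s^m)$. Let $D(G)\in H^2(\Omega;\A^n)$ be the Taylor polynomial in $s$ of $\bar d_{g^0+sG\mathbf a}(0)$, with components $(u,\tilde u,d_3)$. It is polynomial in $G$. By \eqref{mult}, $\Delta D-f(D)\in\A\rho e_2$. Since $\tilde u|_\Gamma=0$, we have $\tilde u\in H^4$. Put $h=\partial_y\tilde u|_\Gamma$.

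By \eqref{mult} and the constraint, the derivative of $E(\bar d_g(0))$ in a direction $\dot g$ is $-\int_\Gamma\partial_y\bar d_g(0)\cdot\dot g$. Hence
\begin{equation}\label{dpsi}
\sum_{j=1}^ms^{j-1}\,d\psi_j(G)w=-\frac12\int_\Gamma hw .
\end{equation}
The range of \eqref{dpsi} is the span of the values $h(x)$, $x\in\Gamma$. By Lemma \ref{soft}(b), we may assume that it is a fixed space $W$ for $G\in\M$. By Lemma \ref{soft}(a), it remains to prove $W=\A$.

\medskip
\noindent\textbf{Step 3.} Let $G\in\M$ be smooth and $w\in T_G\M$. Then $q=f'(D)$ and $\Delta\dot D-q\dot D$ are smooth on $\overline\Omega$, and $\dot D|_\Gamma=sw\mathbf a$. The $\tilde u$-row of $q$ is
\[
\kappa\big(\tilde u^2,\ \ 2u\tilde u+d_3^2-1,\ \ 2d_3\tilde u\big).
\]
Let $q^0$ be obtained from $q$ by replacing the two off-diagonal entries of this row by zero. Then $q-q^0$ vanishes on $\Gamma$. The symbol recursion preserves this form of the row, so the $(\tilde u,u)$-entry of $\Lambda_{q^0}$ is smoothing. By \eqref{b}, the $(\tilde u,u)$-entry $B_*$ of $\Lambda_q$ has order $-3$ and principal symbol $\kappa h^2/(4|\zeta|^3)$. By \eqref{DN}, $\dot h+B_*(sw)$ is smooth.

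Let $\ell$ be a linear functional vanishing on $W$. We claim that $\ell(s^{j-1}h^j)=0$ for all $j\ge1$ and $G\in\M$. This is clear for $j=1$. If it holds for $j$, differentiation at a smooth $G$ shows that $\ell(s^{j-1}h^{j-1}B_*(sw))$ is smooth for all $w\in T_G\M$. Lemma \ref{soft}(c) gives $\ell(s^jh^{j+1})=0$, and density extends this to $\M$.

Thus $s^{j-1}h(x)^j\in W$ for all $j$. The constant term of $h$ is $\partial_y\rho>0$, so these elements span $\A$.
\end{proof}

Let $\mathcal T$ be the space of real trigonometric polynomials $\tau=\sum_{|j|\le m}\tau_je^{-ij\omega}$ modulo constants.

\begin{lemma}\label{family}
Fix a closed ball in $\mathcal T$ and $\delta>0$. There are $\Theta>0$ and a smooth family of smooth data $g_\tau\in X$, defined on this ball, with $\HH g_\tau\in\mathcal B$, such that
\begin{equation}\label{approx}
(\tau,\omega)\mapsto\Theta\varphi_{g_\tau}'(\omega)-\tau'(\omega)\quad\text{has $C^{2m+2}$-norm less than }\delta .
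\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{zero}, there is an $m$-dimensional complex affine space of smooth functions through $G_*$ on which $(\psi_1,\dots,\psi_m)$ is a local diffeomorphism at $G_*$. Let $G$ vary near $G_*$ in this space.

In \eqref{fourier}, a Taylor term of bidegree $(a,b)$ carries the factor $e^{-i(a-b)\omega}$. So for $j\ge1$ the coefficient of $e^{-ij\omega}$ in $\varphi_{g[\varepsilon G]}$ is $\varepsilon^jc_j(\varepsilon,G)$, with $c_j$ real analytic and $c_j(0,\cdot)=\psi_j$. The modes $|j|>m$ sum to $\varepsilon^{m+1}$ times an analytic function of $(\varepsilon,G,\omega)$. For small $\varepsilon>0$, the implicit function theorem gives $G_\tau$ with
\[
c_j(\varepsilon,G_\tau)=\varepsilon^{m+\frac12-j}\tau_j,\qquad j=1,\dots,m .
\]
Take $g_\tau=g[\varepsilon G_\tau]$ and $\Theta=\varepsilon^{-m-1/2}$. The function in \eqref{approx} and each of its derivatives are then $O(\varepsilon^{1/2})$. This proves the lemma for unconstrained data.

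For unit data, fix such a small $\varepsilon$. On $\Gamma$ put $\varrho=(1-\beta^2)^{1/2}$ and $a=\varepsilon G_\tau/\varrho$, so that $|a|\le1/2$. Choose a Morse function $\chi$ on $\Gamma$, and define
\[
G^{(l)}_\tau=\varrho\,\frac{a+e^{il\chi}}{1+\bar ae^{il\chi}}
=\varepsilon G_\tau+\varrho(1-|a|^2)\sum_{j\ge1}(-\bar a)^{j-1}e^{ijl\chi}.
\]
The data $g[G^{(l)}_\tau]$ are smooth and have unit length. The difference $G^{(l)}_\tau-\varepsilon G_\tau$ and each of its $\tau$-derivatives are bounded uniformly in $l$. By the Riemann--Lebesgue lemma they tend to zero weakly-$*$ in $L^\infty(\Gamma)$ as $l\to\infty$. Their harmonic extensions therefore tend to zero boundedly and pointwise, hence in $L^4$. The convergence is uniform in $\tau$, by equicontinuity. Since $\varphi_b$ is analytic in $b\in\mathcal B\subset L^4$, the data $g[G^{(l)}_\tau]$ satisfy \eqref{approx} for large $l$.
\end{proof}

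We now construct $\M_k$. Put $m=\lceil(k+2)/2\rceil$ and
\[
\tau^0(\omega)=\begin{cases}(2-2\cos\omega)^m,&k\text{ even},\\ (2-2\cos\omega)^{m-1}\sin\omega,&k\text{ odd},\end{cases}
\]
so that $\tau^0(\omega)=\omega^{k+2}+O(\omega^{k+3})$. The linear map $\tau\mapsto(\tau'(0),\dots,\tau^{(2m)}(0))$ is an isomorphism of $\mathcal T$ onto $\R^{2m}$, because a nonzero trigonometric polynomial of degree at most $m$ has at most $2m$ zeros, counted with multiplicity.

Apply Lemma \ref{family} on a ball centered at $\tau^0$, with $\delta$ small. The inverse function theorem gives $\tau^*=\tau^0+O(\delta)$ such that $g_*=g_{\tau^*}$ satisfies
\[
\Theta\varphi_{g_*}^{(j)}(0)=(\tau^0)^{(j)}(0),\qquad j=1,\dots,2m .
\]
Moreover, the functions $g\mapsto\varphi_g^{(j)}(0)$, $1\le j\le2m$, have independent differentials on $T_{g_*}X$. For $g$ near $g_*$, let $\omega_g$ be the unique zero of $\varphi_g^{(k+1)}$ near $0$. It is analytic in $g$. Set
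\[
\M_k=\{g\in X\text{ near }g_*:\ \varphi_g^{(j)}(\omega_g)=0,\ j=1,\dots,k\}.
\]
Since $\varphi_{g_*}^{(j+1)}(0)=0$ for $j\le k$, the variation of $\omega_g$ does not contribute to the differentials of these equations at $g_*$. So $\M_k$ is a submanifold of codimension $k$ through the smooth datum $g_*$.

For $g\in\M_k$, the map $d_*=\bar d_g(\omega_g)$ is an equilibrium, and
\begin{equation}\label{germ}
\varphi(\sigma):=\varphi_g(\omega_g+\sigma)-\varphi_g(\omega_g)=a_g\sigma^{k+2}+O(\sigma^{k+3}),\qquad a_g>0 .
\end{equation}
If $k$ is even, the derivatives of $\Theta\varphi-\tau^0$ of orders below $2m$ vanish at $0$. Its derivative of order $2m$ is uniformly small, provided $\delta$ and the neighborhood of $g_*$ are small. Hence $\Theta\varphi\ge\tau^0/2$ on $[-\pi,\pi]$, and $d_*$ is the unique absolute minimizer.

\subsection{Slowly Converging Solutions}

Fix $g\in\M_k$, and put $\bar d(\sigma)=\bar d_g(\omega_g+\sigma)$. Let $\mathcal U$ be a small $H^1$-ball around $d_*$ among the maps with boundary value $g$. For $d\in\mathcal U\cap H^2$ put $\sigma=\omega(d)-\omega_g$. Uniform convexity on the slices gives
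\[
c\|d-\bar d(\sigma)\|_{H^1}^2\le E(d)-E(d_*)-\varphi(\sigma)\le(\mu(d),d-\bar d(\sigma)).
\]
So $\|d-\bar d(\sigma)\|_{H^1}\le C\|\mu(d)\|$. By \eqref{mult}, $|\varphi'(\sigma)|\le C\|\mu(\bar d(\sigma))\|_{H^{-1}}\le C\|\mu(d)\|$.

For a strong solution with $d\in\mathcal U$, put $Y=\EE-\lambda E(d_*)$. Then $Y$ and $\sigma$ are $C^1$ in time, $Y'=-A$, and $|\sigma_t|\le C\|d_t\|_{L^1}$. Hence
\begin{gather}
\lambda\varphi(\sigma)+c\|d-\bar d(\sigma)\|_{H^1}^2\le Y\le\lambda\varphi(\sigma)+CA,\label{trap1}\\
|\varphi'(\sigma)|+|\sigma_t|\le CA^{1/2}.\label{trap2}
\end{gather}

Consider the initial data in a small $V\times H^2$-neighborhood of $(0,d_*)$ for which
\begin{equation}\label{region}
d\in\mathcal U,\qquad\sigma>0,\qquad Y<2\lambda\varphi(\sigma).
\end{equation}
They form an open set, which contains $(0,\bar d(\sigma))$ for all small $\sigma>0$. Let $[0,t_1)$ be the maximal interval on which the strong solution exists and satisfies \eqref{region}.

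\medskip
\noindent\textbf{Step 1.} We show that $t_1=\infty$. On $[0,t_1)$ we have $0<Y\le Y(0)$, and $Y(0)$ is small. By \eqref{trap1} and \eqref{germ}, $\sigma$ stays small and $d$ stays in a smaller ball than $\mathcal U$. By Lemma \ref{high}, $A\le A(0)+C_0Y(0)<1$. So if $t_1<\infty$, the solution continues beyond $t_1$, and one of the two inequalities in \eqref{region} becomes an equality at $t_1$.

For $t'<t<t_1$, \eqref{trap2} gives
\begin{equation}\label{halve}
|\sigma(t)-\sigma(t')|^2\le C(t-t')Y(t')\le C(t-t')\sigma(t')^{k+2}.
\end{equation}
If $\sigma(t_1)=0$, this yields $1\le C(t_1-t')\sigma(t')^k$, which is false for $t'$ near $t_1$. So $\sigma(t_1)>0$ and $Y=2\lambda\varphi(\sigma)$ at $t_1$. There \eqref{trap1} gives $A\ge c\varphi(\sigma)>0$, and \eqref{germ} gives $|\varphi'(\sigma)|\le C\sigma^{k/2}A^{1/2}$. Therefore
\[
\frac d{dt}\big(Y-2\lambda\varphi(\sigma)\big)\le-A+C\sigma^{k/2}A<0\quad\text{at }t_1 .
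\]
This is impossible, since $Y-2\lambda\varphi(\sigma)<0$ before $t_1$.

\medskip
\noindent\textbf{Step 2.} By \eqref{region}, \eqref{germ} and \eqref{trap2},
\[
0<Y\le C|\varphi'(\sigma)|^{\frac{k+2}{k+1}}\le CA^{\frac{k+2}{2k+2}}.
\]
Since $A\to0$, we get $Y\to0$. By \eqref{trap1}, $\sigma\to0$ and $d\to d_*$. Lemma \ref{rate} now gives the upper bound in \eqref{exact}.

For large $t$, choose $t'<t$ with $\sigma(t')=2\sigma(t)$. Then \eqref{halve} gives $1\le Ct\,\sigma(t)^k$. Since $0<\sigma\le C\|d-d_*\|$ at all times, the lower bound in \eqref{exact} follows. This proves Theorem \ref{sharp}. \qed

\section{Further Remarks}

\noindent(1) \textbf{The velocity.} Theorem \ref{sharp} shows that the exponent $1/k$ is optimal for the director, and hence for the sum estimated in \eqref{wu}. For the velocity alone, $(R_k)$ gives the faster rate $t^{-1/2-1/k}$. We do not claim that this rate is optimal. The bound on $Y$ in the proof of Lemma \ref{rate} also gives
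\[
\Big(\frac1t\int_t^{2t}\|v\|_{H^1}^2\Big)^{1/2}\le Ct^{-1-1/k}\qquad\text{for large }t,
\]
and we have not proved the corresponding pointwise estimate.

\medskip
\noindent(2) \textbf{Individual data.} Theorem \ref{main} assigns to every $g$ one exponent that serves for all initial data and all $\nu,\lambda,\gamma$. It does not compute that exponent for a given $g$. By Theorem \ref{sharp}, when $\kappa>\lambda_1$ the exponent has no positive lower bound in terms of $\Omega$ and $\kappa$, even for smooth unit data and solutions converging to the absolute minimizer.

\end{document}
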